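\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{Optimal Provision-Without-Wait with Any Number of Hospitals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A payer with limited resources must allocate treatments to patients whose values for the hospitals are private. It can screen them by making them wait, but the time they spend is lost. For two hospitals, Braverman, Chen and Kannan gave a condition under which no use of waiting times beats a free lottery. They asked for an analogous condition for three or more hospitals, where the design problem is multidimensional.

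We give such a condition for any number of hospitals. Call a density $f$ \emph{score-convex} if its support is a half-line on which $f'/f$ is nonincreasing and convex. Examples are the exponential, Erlang, Rayleigh, truncated normal and truncated Gumbel densities. We show that if all values are independent and score-convex, then every Bayesian incentive compatible mechanism is weakly dominated, for every patient in expectation, by one in which nobody waits. This holds for arbitrary costs, budgets and capacities, and indeed for every downward-closed constraint, in both finite and large markets. No symmetry is assumed.

We then show that, at this level of generality, the condition is exactly the right one. For every sufficiently smooth density that is not score-convex, there is an instance built from shifts of that density and from score-convex densities in which waiting strictly increases welfare. This applies even to the uniform density. Thus the monotone hazard rate condition, which suffices in one dimension, does not suffice in several, and neither does log-concavity.
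\end{abstract}

\section{Introduction}

When treatment is free to patients and costly to the payer, something other than money has to limit demand. In the Provision-after-Wait model of Braverman, Chen and Kannan \cite{BCK}, this role is played by waiting times. A long wait at an expensive hospital reserves it for the patients who value it most, but it also destroys part of their gain. The payer could instead ration by lottery, which destroys nothing but may treat the wrong patients. The basic policy question is which of the two to use, or how to combine them.

With one scarce good the answer is classical. If values have a monotone hazard rate, then a free lottery is optimal \cite{MM,HR}. The two-hospital theorem of \cite{BCK} is of this kind, and its authors leave open the case of three or more hospitals. There a patient's type is a vector, a mechanism can offer lotteries that mix hospitals in arbitrary proportions, and waiting can steer patients between hospitals as well as in and out of treatment. The general results known for this setting are approximations \cite{GL,ESS,GLT,CLW}. The closest exact result, by Noda and Okada \cite{NO}, concerns a continuum market with i.i.d.\ values and equal capacities.

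In this paper we answer the question of \cite{BCK} for any number of heterogeneous hospitals. Three features of the answer deserve emphasis.

\paragraph{Choice without waiting.}
With several hospitals, it is generally wasteful to give everybody the same lottery. The natural analogue of the randomized assignment is a \emph{wait-free menu}, from which each patient picks a lottery and is served at once. Such a menu uses the patients' relative preferences among hospitals, and makes no attempt to learn the overall intensity of their needs.

\paragraph{Exact optimality without symmetry.}
Hospitals may differ in cost, capacity and value distribution, and patients may differ in their priors. We do not derive a formula for the optimal mechanism. Instead we show how to improve any mechanism until it uses no waiting.

\paragraph{A third-order condition.}
The one-dimensional theory suggests that log-concavity of the densities should be enough. It is not. The sign of the \emph{third} derivative of the log-density also matters.

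\subsection{Main results}

\subsubsection*{When is waiting useless?}

\begin{definition}\label{def:sc}
A probability density $f$ on $\R_+$ is \emph{score-convex} if, for some $a\ge0$, it vanishes below $a$, it is positive and differentiable on $(a,\infty)$, and its score $f'/f$ is nonincreasing and convex on $(a,\infty)$.
\end{definition}

The class contains the gamma densities with shape at least $1$, the Weibull densities with shape in $[1,2]$, and the normal and Gumbel densities conditioned to be positive. It is closed under rescaling, shifting to the right, and truncating from below.

\smallskip\noindent
{\sc Theorem \ref{thm:main}.} (rephrased) {\em
Let the values be independent and score-convex, and let the feasibility constraints be downward-closed. For every Bayesian incentive compatible mechanism there is a wait-free one that gives each patient at least the same expected utility, and sends each patient to each hospital with at most the same probability.}
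\smallskip

The constraints can include a budget that holds in every realization, a budget that holds on average, and capacities. In particular, in the large market of \cite{BCK}, a wait-free menu is optimal among all menus of lotteries and waiting times, and is therefore at least as good as every waiting-time equilibrium. Nothing in the proof is specific to healthcare. The theorem also says that money burning is useless for unit-demand or additive buyers with independent score-convex values.

The proof locates a direction in type space along which patients are waiting, and pools them along half-lines in that direction. The difficulty is that pooling separately on each line might violate the incentive constraints \emph{between} lines. Convexity of the score prevents this. These results are proved in Sections \ref{sec:pool} and \ref{sec:opt}.

\subsubsection*{Is the condition necessary?}

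\noindent
{\sc Theorem \ref{thm:converse}.} (rephrased) {\em
Let $f$ be a sufficiently smooth density that is not score-convex. There is a downward-closed instance with independent values, each of which has either a score-convex density or a shifted copy of $f$, in which every optimal mechanism uses waiting.}
\smallskip

So, among smooth densities, score-convexity characterizes those that can be added to the class, together with their shifts, without making waiting useful. The uniform density and the Weibull densities with shape above $2$ cannot be added, although they are log-concave. This result is proved in Section \ref{sec:converse}.

\subsection{Discussion and open problems}

For score-convex populations, the payer loses nothing by studying allocation without waiting alone. Implementing a wait-free mechanism has a further advantage: a patient's best choice does not depend on the rate at which he trades time for health.

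Several questions remain. The instances in Theorem \ref{thm:converse} restrict the lotteries that may be offered to a polytope. We do not know whether log-concavity suffices when all lotteries are allowed and the budget is the only constraint. Our theorem does not give an efficient algorithm for finding the best wait-free menu. In finite markets it preserves Bayesian incentives, and the dominant-strategy analogue is open. Finally, we use independence across hospitals, and it would be valuable to know which forms of correlation can be allowed.

\subsection{Additional related work}

One-dimensional allocation with burnt payments is solved in \cite{HR}; see also \cite{MM,Con,CK}. Chan, Chen and Srinivasan \cite{CCS} continue the study of Provision-after-Wait for patients with a common ranking of the hospitals. For multidimensional types, \cite{GL,ESS,Ezra} give logarithmic guarantees relative to first-best welfare. Goldner, Lundy and Tsilivis \cite{GLT} and Cai, Li and Wu \cite{CLW} give constant-factor approximations to the optimal mechanism for independent values, using both prices and payment-free allocation.

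Noda and Okada \cite{NO} reduce the symmetric continuum market to one dimension when the common distribution function is log-concave, and characterize when no screening is optimal there. In that symmetric case their class of distributions is larger than ours. Their reduction serves every patient only at his favorite hospital. Menus of that form do not describe general asymmetric environments, and our proof does not reduce the dimension. The design of the best mechanism \emph{given} that payments are forbidden is studied in \cite{AS,Tok}. Our theorem says when that restriction is free.

We borrow several ideas. Pooling on a line is a form of ironing \cite{Mye,RC}. Our proof that it preserves convexity is inspired by concavity maximum principles for differential equations \cite{Kor,GGIS}. Running a mechanism on resampled types is the surrogate technique of \cite{BH,HKM}. Writing the objective as the integral of the utility function against a signed measure follows \cite{RC,DDT}.

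\section{The Model}\label{sec:model}

An instance is specified by the following parameters.

\begin{itemize}
\item The \emph{hospitals} are $H_1,\dots,H_k$. There is also a default option $H_0$, whose value and cost are normalized to $0$.

\item There are $m$ \emph{patients}. Patient $j$ has private value $v_{ij}\ge0$ for $H_i$, and his \emph{type} is $v_j=(v_{1j},\dots,v_{kj})$. All $v_{ij}$ are independent, with known densities $f_{ij}$.

\item An \emph{allocation} is a matrix $x\in[0,1]^{k\times m}$, where $x_{ij}$ is the probability that $j$ is treated at $H_i$. If $j$ has expected waiting time $w_j\ge0$, his \emph{utility} is $x_j\cdot v_j-w_j$.

\item The \emph{environment} consists of a compact convex set $\cX$ of allocations, and a closed set $\cY$ of permitted average allocations. Both are \emph{downward-closed}: if $x$ is in the set and $0\le x'\le x$, then so is $x'$.

\item A \emph{mechanism} measurably maps reported types to an allocation in $\cX$ and to nonnegative waiting times. It is \emph{feasible} if its expected allocation is in $\cY$. It is \emph{wait-free} if all waiting times are $0$. Its \emph{social welfare} is the sum of the expected utilities.
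\end{itemize}

Let $X_j(v_j)$ and $W_j(v_j)$ be the expected allocation and waiting time of $j$ when he reports $v_j$ and the others are truthful. A mechanism is \emph{Bayesian incentive compatible} (BIC) if, for every $j$ and almost every type $v_j$, we have $X_j(v_j)\cdot v_j-W_j(v_j)\ge X_j(v')\cdot v_j-W_j(v')$ for all reports $v'$. Wait-free mechanisms are automatically individually rational.

Two cases are of special interest. Let $c_i\ge0$ be the cost of $H_i$, and let $B$ be the budget. For a finite population with a \emph{hard budget}, $\cX$ is the convex hull of the assignments that cost at most $B$ and respect any capacities. For a \emph{large market}, we take $m=1$ and regard the prior as the composition of the population. Then $\cX\subseteq\{x\ge0:\sum_ix_i\le1\}$ is the set of lotteries that may be offered, and $\cY=\{x\ge0: c\cdot x\le B\}$, possibly intersected with capacity bounds. A mechanism is now a \emph{menu} of pairs $(x,w)$. These menus include the equilibrium assignments of \cite{BCK}, and for $k=1$ they are the lotteries of \cite{BCK}.

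It is convenient to describe a menu by the utility $u(v)=\sup_{(x,w)}(x\cdot v-w)$ that it gives to each $v\in\R^k$. Let $Q=[0,1]^k$, and let $\cU$ be the set of convex functions $u:\R^k\to\R$ that have $u(0)\le0$ and all subgradients in $Q$. Every menu gives a function in $\cU$, and almost every type $v$ chooses the allocation $\nabla u(v)$. A wait-free menu $K\subseteq Q$ gives the support function $h_K(v)=\sup_{x\in K}x\cdot v$.

\begin{definition}
Given a prior on $\R^k$, we say that $\tilde u\in\cU$ \emph{dominates} $u\in\cU$ if $\E\tilde u\ge\E u$, and $\E\Psi(\nabla\tilde u)\le\E\Psi(\nabla u)$ for every nondecreasing convex $\Psi:\R^k\to\R$.
\end{definition}

We use freely that convex functions are differentiable almost everywhere, and that when they converge locally uniformly their gradients converge almost everywhere.

\section{Pooling Patients along a Direction}\label{sec:pool}

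To avoid boundaries, we first work with priors on the whole space. An \emph{extended prior} is a probability density $F(v)=\prod_i e^{-V_i(v_i)}$ on $\R^k$ in which each $V_i'$ is finite, nondecreasing and concave on $\R$. Such a density decays exponentially, and each $V_i'$ is Lipschitz on every half-line $[t_0,\infty)$. These facts justify the limits and the differentiation under the integral sign below.

Fix an extended prior, a function $u\in\cU$, a nonzero vector $d\ge0$, and a number $\tau$. Write each type as $y+td$ with $y\in d^\perp$, and write $F(y,t)$ for $F(y+td)$. Define
$$U(y,t)=u(y+td)-\tau t,\qquad
A(y,t)=\frac{\int_t^\infty U(y,s)F(y,s)\,ds}{\int_t^\infty F(y,s)\,ds},\qquad
\gamma(y)=\inf_t A(y,t).$$
The next lemma caps the slope of $u$ in direction $d$ at $\tau$, while keeping the average utility on every line unchanged.

\begin{lemma}\label{lem:pool}
Suppose that $U(y,t)\to\infty$ as $|t|\to\infty$, for every $y$. Then:
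\begin{itemize}
\item[(1)] The infimum $\gamma(y)$ is attained at a unique point $\theta(y)$. The function $U(y,\cdot)-\gamma(y)$ is positive before $\theta(y)$, negative on a nonempty interval $(\theta(y),\theta'(y))$, and positive after $\theta'(y)$.
\item[(2)] The following function is convex:
$$\tilde u(y+td)=\begin{cases}u(y+td)&\text{if }t\le\theta(y),\\ \gamma(y)+\tau t&\text{if }t>\theta(y).\end{cases}$$
\item[(3)] For almost every $y$, the gradient of $\tilde u$ on the half-line $t>\theta(y)$ is a constant vector $\tilde x$. If $\bar x$ is the $F$-weighted average of $\nabla u$ on this half-line, then
$$\tilde x\le\bar x,\qquad \tilde x_i=\bar x_i\ \text{ whenever } d_i=0,\qquad d\cdot\tilde x=\tau.$$
\end{itemize}
\end{lemma}

\begin{proof}
For Statement (1), fix $y$ and omit it from the notation. For a level $\gamma\ge\min U$, let $\theta_\gamma$ be the smallest solution of $U(t)=\gamma$. The integral $\int_{\theta_\gamma}^\infty(U-\gamma)F$ is continuous in $\gamma$, is positive at $\gamma=\min U$, and tends to $-\infty$ as $\gamma\to\infty$. So it vanishes at some $\gamma>\min U$. Let $\theta=\theta_\gamma$. By convexity, $U-\gamma$ has the stated sign pattern. Hence
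$$R(t)\triangleq\int_t^\infty(U-\gamma)F$$
is zero at $\theta$ and positive elsewhere. This says that $A\ge\gamma$, with equality only at $\theta$.

\medskip
For Statement (2), notice that
\begin{equation}\label{eq:max}
\tilde u(y+td)=\tau t+\max\Big\{\min_{s\le t}U(y,s),\ \gamma(y)\Big\}.
\end{equation}
The inner minimum is convex in $(y,t)$, being a partial minimum of a convex function. It therefore suffices to show that $\gamma$ is convex.

Let $V_d(y,t)=\sum_id_iV_i'(y_i+td_i)$, so that $\partial_tF=-V_dF$. As $d\ge0$, the function $V_d$ is concave. Thus for each $\lambda\ge0$,
$$D(y,t,\gamma,\lambda)\triangleq\gamma-U(y,t)+\lambda V_d(y,t)$$
is concave in $(y,t,\gamma)$. On the line through $y$, let $M(t)=R(t)/F(y,t)$ for $t\ge\theta(y)$. Then $M(\theta(y))=0$, $M$ is positive afterwards, and
$$M'(t)=D(y,t,\gamma(y),M(t)).$$

\begin{claim}\label{clm:inc}
$M'(t)>0$ for all $t>\theta(y)$.
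\end{claim}
\begin{proof}
Since $M'$ is continuous and somewhere positive, it is enough to rule out a zero. Suppose $M'(t_1)=0$ with $t_1>\theta(y)$. Let $\lambda=M(t_1)>0$ and $\varphi(t)=D(y,t,\gamma(y),\lambda)$. Then $\varphi$ is concave, $\varphi(t_1)=0$, and $(R-\lambda F)'=\varphi F$. The function $R-\lambda F$ is negative at $\theta(y)$ and zero at $t_1$, so $\varphi$ is positive somewhere before $t_1$. By concavity, $\varphi<0$ after $t_1$. But $R-\lambda F$ is zero at $t_1$ and tends to zero at infinity, a contradiction.
\end{proof}

Take two points $y_1,y_2\in d^\perp$, with corresponding functions $M_1,M_2$. Let $y_0=(y_1+y_2)/2$ and $\bar\gamma=(\gamma(y_1)+\gamma(y_2))/2$. By Claim \ref{clm:inc}, $M_l$ has an increasing inverse $t_l:[0,\lambda_l)\to[\theta(y_l),\infty)$, for some $\lambda_l\in(0,\infty]$. The average $t_0=(t_1+t_2)/2$ maps $[0,\min_l\lambda_l)$ increasingly onto $[\theta_0,\infty)$, where $\theta_0=(\theta(y_1)+\theta(y_2))/2$. Let $M_0$ be its inverse.

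For $\lambda>0$, put $D_l=D(y_l,t_l(\lambda),\gamma(y_l),\lambda)>0$, so that $t_l'(\lambda)=1/D_l$. At $t=t_0(\lambda)$ we have
$$M_0'(t)=\frac{2}{1/D_1+1/D_2}\le\frac{D_1+D_2}{2}\le D(y_0,t,\bar\gamma,M_0(t)),$$
where the last step is the concavity of $D$. Equivalently, $(FM_0)'\le(\bar\gamma-U)F$ on the line through $y_0$. As $M_0(\theta_0)=0$ and $M_0\ge0$, integration gives
$$\int_{\theta_0}^\infty\big(\bar\gamma-U(y_0,t)\big)F(y_0,t)\,dt\ge0.$$
Hence $\gamma(y_0)\le A(y_0,\theta_0)\le\bar\gamma$. So $\gamma$ is midpoint convex. It is bounded above by the continuous function $A(\cdot,0)$, and therefore it is convex.

\medskip
For Statement (3), let $\ell(y+td)=\gamma(y)+\tau t$. By \eqref{eq:max}, the pooled region $\{t>\theta(y)\}$ is the open set where $\gamma(y)$ is strictly the larger term, and $\tilde u=\ell$ on it. Fix $y$ such that $\gamma$ is differentiable at $y$, and $u$ is differentiable almost everywhere on the line through $y$. Almost every $y$ qualifies. Then $\tilde x=\nabla\ell$ is constant on this line, and $d\cdot\tilde x=\tau$. Define
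$$S(v)=\frac{\int_0^\infty\big(u(v+sd)-\tau s\big)F(v+sd)\,ds}{\int_0^\infty F(v+sd)\,ds}.$$
We have $S(y'+td)=A(y',t)+\tau t$ for all $y'$ and $t$. So $S\ge\ell$ everywhere, with equality at $v^*=y+\theta(y)d$. Hence $\tilde x=\nabla S(v^*)$, and differentiating gives
$$\tilde x_i=\bar x_i-\E\big[(U(y,T)-\gamma(y))\,V_i'(y_i+Td_i)\big],$$
where $T$ has density proportional to $F(y,\cdot)$ on $(\theta(y),\infty)$. The first factor in the expectation has mean zero, so we may subtract the constant $V_i'(y_i+\theta'(y)d_i)$ from the second. After this subtraction the product is nonnegative, by Statement (1) and the monotonicity of $V_i'$. If $d_i=0$, it is zero.
\end{proof}

\section{The Optimality of Wait-Free Mechanisms}\label{sec:opt}

\subsection{A single patient}

We first prove a statement that does not mention the environment at all.

\begin{theorem}\label{thm:single}
If the prior is a product of score-convex densities, then every $u\in\cU$ is dominated by $h_K$ for some compact convex $K\subseteq Q$.
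\end{theorem}

\begin{proof}
The main step is the following version for extended priors.

\begin{lemma}\label{lem:ext}
Under an extended prior, every $u\in\cU$ is dominated by some $g\in\cU$ that coincides on $\R^k_+$ with $h_K$, for a compact convex $K\subseteq Q$.
\end{lemma}

\begin{proof}
Consider the functions in $\cU$ that vanish at $0$ and dominate $u$. This family contains $u-u(0)$, and it is compact under locally uniform convergence. Let $g$ minimize $\E|\nabla g|^2$ in it. By convex duality,
$$g(v)=\max_x\,\big(x\cdot v-w(x)\big),$$
where $w$ is convex and lower semicontinuous, with minimum $-g(0)=0$. Let $K\subseteq Q$ be the closure of $\{w<\infty\}$. Then $g\le h_K$, and all gradients of $g$ lie in $K$. If $K$ is a single point then $g=h_K$, so assume it is not.

For almost every strictly positive vector $d'$, the function $x\mapsto d'\cdot x$ has a unique maximizer $x^*$ on $K$. We show that $w(x^*)=0$ for each such $d'$. This gives $g(d')\ge d'\cdot x^*=h_K(d')$, and the lemma follows by continuity.

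Suppose that $w(x^*)\in(0,\infty]$. Let $I=\{i:x_i^*>0\}$, which is nonempty because $K$ is not a single point. Let $d$ agree with $d'$ on $I$ and vanish elsewhere. For $x\in K\setminus\{x^*\}$ we have
$$d\cdot x\le d'\cdot x<d'\cdot x^*=d\cdot x^*,$$
so $x^*$ also uniquely maximizes $d\cdot x$. Let $\tau=d\cdot x^*-\delta$, where $\delta>0$ is small enough that $\tau>\min_Kd\cdot x$. Along every line in direction $d$, the slope of $g$ tends to $\min_Kd\cdot x$ at one end and to $d\cdot x^*$ at the other. So Lemma \ref{lem:pool} applies to $g$, and gives a convex function $\tilde g$. Outside the pooled region, $\tilde g=g$, and hence $\nabla\tilde g=\nabla g$ almost everywhere there.

\begin{claim}\label{clm:box}
For small $\delta$, all subgradients of $\tilde g$ lie in $Q$.
\end{claim}
\begin{proof}
It suffices to consider $\tilde x$ on almost every pooled half-line. We have $\tilde x\le\bar x$ and $\bar x\in K$, and $\tilde x_i=\bar x_i\ge0$ for $i\notin I$. Also
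$$\tau=d\cdot\tilde x\le d\cdot\bar x\le\tau+\delta.$$
So $\tilde x_i\ge\bar x_i-\delta/d_i$ for $i\in I$, and $\bar x$ lies in $\{x\in K:d\cdot x\ge\tau\}$. As $\delta\to0$, this set shrinks to $x^*$. Thus for small $\delta$ we have $\tilde x_i>0$ for all $i\in I$, on all these half-lines simultaneously.
\end{proof}

\begin{claim}\label{clm:zero}
For small $\delta$, we have $\tilde g(0)\le0$.
\end{claim}
\begin{proof}
The quantity
$$g(td)-t\,d\cdot x^*=\max_{x\in K}\big(-t\,d\cdot(x^*-x)-w(x)\big)$$
is nonincreasing in $t$. It tends to $-w(x^*)<0$, because $x^*$ is the unique maximizer and $w$ is lower semicontinuous. So there are $t_0,\kappa>0$, independent of $\delta$, such that $U(0,t)\le\delta t-\kappa$ for $t\ge t_0$. For small $\delta$, this gives $\gamma(0)\le A(0,t_0)<0$. By \eqref{eq:max}, $\tilde g(0)\le\max\{g(0),\gamma(0)\}=0$.
\end{proof}

Fix $\delta$ as in both claims. Pooling preserves the mean on each line, so $\E\tilde g=\E g$. On almost every pooled half-line $L$, and for every nondecreasing convex $\Psi$, Jensen's inequality gives
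$$\Psi(\tilde x)\le\Psi(\bar x)\le\E[\Psi(\nabla g)\mid L].$$
Thus $\tilde g-\tilde g(0)$ dominates $g$, and belongs to our family. Finally, $d\cdot\nabla g$ is not constant on $L$, since $U$ first falls and then rises there. So $|\tilde x|^2\le|\bar x|^2<\E[|\nabla g|^2\mid L]$. Hence $\E|\nabla\tilde g|^2<\E|\nabla g|^2$, contradicting the choice of $g$.
\end{proof}

Now let $f=e^{-V}$ be score-convex on $(a,\infty)$. Let $V^n=V$ on $[a+1/n,\infty)$, and continue its derivative affinely to the left with a large positive slope. If the slope is large enough, then $(V^n)'$ is nondecreasing and concave on $\R$, and
$$\int_{-\infty}^{a+1/n}(1+|t|)\,e^{-V^n(t)}dt<1/n.$$
Doing this in each coordinate and normalizing, we obtain extended priors $F^n$ with
$$\int(1+|v|)\,|F^n-F|\,dv\to0,$$
where $F$ is the given prior. Lemma \ref{lem:ext} provides $g_n$ and $K_n$ for $F^n$. Along a subsequence, $K_n$ converges in the Hausdorff metric to some $K$. The prior $F$ is supported on $\R_+^k$, where $g_n=h_{K_n}$. There $g_n\to h_K$, and $\nabla g_n\to\nabla h_K$ almost everywhere. All the functions involved have uniformly linear growth and bounded gradients, so the inequalities defining domination pass to the limit. Thus Theorem \ref{thm:single} holds.
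\end{proof}

\subsection{Arbitrary environments}

We use Strassen's theorem for the increasing convex order (\cite{Str}; see \cite[Theorem 7.A.2]{SS}). It states that if bounded random vectors $Y,Z$ satisfy $\E\Psi(Y)\le\E\Psi(Z)$ for all nondecreasing convex $\Psi$, then they can be coupled so that $\E[Z\mid Y]\ge Y$ almost surely.

\begin{theorem}\label{thm:main}
Suppose that every $f_{ij}$ is score-convex. In any environment, for every feasible BIC mechanism there is a feasible BIC wait-free mechanism in which each patient's expected utility is at least as high, and each entry of the expected allocation is at most as high.
\end{theorem}

\begin{proof}
For each patient $j$, let $u_j(v)=\sup_{v'}(X_j(v')\cdot v-W_j(v'))$. Then $u_j\in\cU$. By BIC, for almost every type, $u_j$ is the patient's interim utility and $\nabla u_j=X_j$. Let $h_j=h_{K_j}$ dominate $u_j$, as in Theorem \ref{thm:single}.

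Apply Strassen's theorem to $\nabla h_j(v_j)$ and $X_j(v_j)$, and compose the coupling with the conditional law of a type given its value of $X_j$. This gives a way to draw a \emph{surrogate} type $v_j'$ from the vector $y=\nabla h_j(v_j)$, with two properties. First, if $v_j$ is drawn from the prior, then $v_j'$ is distributed according to the prior. Second, for almost every $v_j$,
$$\bar y\triangleq\E[X_j(v_j')\mid y]\ge y.$$

The new mechanism draws a surrogate independently for each report. It computes the old allocation at the surrogates, and multiplies entry $(i,j)$ by patient $j$'s ratio $y_i/\bar y_i\le1$, with $0/0=0$. Nobody waits. A report in the exceptional null set receives nothing, and its surrogate is drawn from the prior.

The resulting allocation is in $\cX$, which is convex and downward-closed. The surrogates of the other patients follow their priors, so a nonexceptional report $v'$ gives $j$ the interim allocation $\nabla h_j(v')\in K_j$. Since
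$$\nabla h_j(v_j)\cdot v_j=h_j(v_j)=\max_{x\in K_j}x\cdot v_j\ge0,$$
the mechanism is BIC. Patient $j$'s expected utility is $\E h_j\ge\E u_j$. His expected allocation is $\E\nabla h_j\le\E X_j$, so the constraint $\cY$ is met.
\end{proof}

\begin{corollary}
Consider a large market with any number of hospitals, any costs, budget and capacities, and independent score-convex values. Some wait-free menu maximizes social welfare among all feasible menus of lotteries and waiting times.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $m=1$. It shows that each feasible menu is matched by a feasible wait-free one. The closed feasible wait-free menus form a compact family in the Hausdorff metric, on which welfare is continuous. So the supremum is attained.
\end{proof}

\begin{remark}
The two parts of Definition \ref{def:sc} have separate roles. Monotonicity of the score makes pooling use no additional resources, by Statement (3) of Lemma \ref{lem:pool}. Convexity of the score makes pooling incentive compatible, by Statement (2).
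\end{remark}

\section{The Necessity of Score-Convexity}\label{sec:converse}

Call a probability density $f$ \emph{smooth} if it has finite mean, vanishes outside an interval $(a,b)$ with $0\le a<b\le\infty$, is positive and three times continuously differentiable on $(a,b)$, and satisfies $\int_a^b(1+t)|f'(t)|\,dt<\infty$. Such a density is bounded. It may jump at $a$ and $b$, so the uniform density is smooth. We write $V=-\log f$ on $(a,b)$.

\begin{theorem}\label{thm:converse}
Let $f$ be smooth and not score-convex. There is a large market with $k\le8$, a downward-closed polytope $\cX$ of lotteries, costs and a budget, with the following properties. The values are independent, and the density of each is score-convex or is a right shift of $f$ (possibly by zero). Some feasible menu has strictly higher social welfare than every feasible wait-free menu.
\end{theorem}

The idea is to offer several free lotteries that are all tied on a low-dimensional subspace of types, together with one more lottery that is slightly better on that subspace. Only patients near the subspace want the extra lottery. We arrange that offering it for free loses welfare, while offering it after a wait gains welfare.

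\subsection{A reduction to a subspace}

Write a type as $v=(y,z)\in\R^q\times\R^r$, where $r\ge2$. The coordinates of $y$ have density $f$, and we denote their joint density by $f_q$. The coordinates of $z$ have bounded densities, continuous inside their supporting intervals, and we denote their joint density by $g$. The first two are as follows, and both are score-convex.
\begin{itemize}
\item $z_1$ has density proportional to $\exp(-\int_0^{z_1}\min\{\lambda,1\}\,d\lambda)$ on $\R_+$.
\item $z_2-1$ is exponential with rate $\beta$.
\end{itemize}
Fix $t>0$ and $\theta\in\R$, and let $s=s(y)=(y_1+\dots+y_q)/(qt)$. Let $\Lambda:\R^q\to\R^r$ be linear, with $(\Lambda y)_1=2s$ and $(\Lambda y)_2=s$. Suppose that the open cone $W=\{y:\Lambda y>0\}$ lies in $(0,\infty)^q$. Define the signed measures
$$\alpha=\theta f_q+\sum_{i=1}^q\partial_if_q,\qquad\omega(dy)=g(\Lambda y)\,\alpha(dy).$$
Derivatives of densities are taken in the sense of distributions, so they include the jumps.

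\begin{lemma}\label{lem:embed}
The conclusion of Theorem \ref{thm:converse} about menus holds for this prior if:
\begin{itemize}
\item[(a)] for $|\alpha|$-almost every $y$, $g$ is continuous at $\Lambda y$, and $g(\Lambda y)=0$ unless $y\in W$;
\item[(b)] $\int_W\Gamma\,d\omega\le0$ for every convex function $\Gamma$ on $W$ that is homogeneous of degree $r+1$ and satisfies $0\le\Gamma\le Cs^{r+1}$ for some $C$; and
\item[(c)] $\int(s-p)_+^{r+1}\,d\omega>0$ for some $p>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the cost be $\mu$ for each $y$-coordinate, $1-\theta\mu$ for $z_1$, and $0$ for the rest. Here $\mu>0$ is small and will be fixed below. Let $J(u)=\E[u-c\cdot\nabla u]$, which is welfare minus cost. It suffices to find $\cX$ and a menu $u^*$ with $J(u^*)>J(h)$ for every wait-free menu $h$. Indeed, we can then take the cost of $u^*$ as the budget.

Let $F=f_q\otimes g$. Integration by parts gives $J(u)=\int u\,d\nu$, where
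$$\nu=\nu_0+\mu\nu_1,\qquad\nu_0=F+\partial_{z_1}F,\qquad\nu_1=\sum_i\partial_{y_i}F-\theta\,\partial_{z_1}F.$$
We have $\nu_0\ge0$ everywhere, and $\nu_0\ge F/2$ on $\{z_1<1/2\}$. Also $\int(1+|v|)\,d|\nu_1|<\infty$. On $\{z_1>1\}$ we have $\nu=\mu\,\alpha\otimes g$.

Let $O$ be the set of interior points of the support with $z_1<1/2$. Its image under $(y,z)\mapsto z-\Lambda y$ is open in $\R^r$, so it contains linearly independent vectors $n_0,n_1$. Extend them to a basis $n_0,\dots,n_{r-1}$, and let $n_r=-\sum_{l<r}n_l$. Let $\psi$ be the gauge of the simplex with these vertices. It is convex, positive away from $0$, and linear on each of $r+1$ cones. Each of these cones has $n_0$ or $n_1$ as a generator. Hence $\R^k$ is covered by convex cones $C_0,\dots,C_r$ on which $\psi(z-\Lambda y)$ is linear, and the interior of each $C_l$ contains a closed ball $B_l\subset O$.

Take a vector $x_0$ with large coordinates. Let $X_0\subset\R_+^k$ be the polytope with support function
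$$h_0(v)=x_0\cdot v+\psi(z-\Lambda y).$$
For small $\epsilon>0$, define $x_1$ by $x_1\cdot v=x_0\cdot v+\epsilon s(y)$. Let $\cX$ be the downward closure of the convex hull of $X_0\cup\{x_1\}$. At the end we scale all allocations and waiting times by a common factor, so that $\cX$ consists of lotteries; this only scales $J$. Every wait-free menu $h$ satisfies
\begin{equation}\label{eq:upper}
h(v)\le x_0\cdot v+\max\{\psi(z-\Lambda y),\ \epsilon s(y)\}\qquad\text{on }\R_+^k.
\end{equation}

\begin{claim}\label{clm:add}
There is $\mu>0$ such that, for all small $\epsilon$ and all wait-free $h$, $J(h)\le J(\max\{h,h_0\})$.
\end{claim}
\begin{proof}
Let $\varphi=h_0-h$. We need $\int\varphi_+\,d\nu\ge0$. The function $\varphi$ is concave on each $C_l$. By \eqref{eq:upper}, it is nonnegative on each $B_l$ when $\epsilon$ is small. Let $\Delta$ be its largest value at the centers of these balls. Concavity along lines through the centers gives $\varphi(v)\le C\Delta(1+|v|)$ for all $v$. It also gives $\varphi\ge\Delta/2$ on one of the balls with its radius halved. Therefore
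$$\int\varphi_+\,d\nu\ge\Delta\Big(C'-\mu C\int(1+|v|)\,d|\nu_1|\Big),$$
where $C,C'>0$ do not depend on $h$, $\epsilon$ or $\mu$. This is nonnegative for small $\mu$.
\end{proof}

Fix such a $\mu$, with $\theta\mu<1$. For any menu $u$ in $\cX$ with $u\ge h_0$, define
$$G_\epsilon(y,\zeta)=\epsilon^{-1}(u-h_0)(y,\Lambda y+\epsilon\zeta).$$
The bound \eqref{eq:upper} also holds for $u$. So $0\le G_\epsilon\le(s-\psi(\zeta))_+$ whenever $(y,\Lambda y+\epsilon\zeta)\ge0$. In particular $|\zeta|=O(s)$ wherever $G_\epsilon\ne0$ in the orthant. For small $\epsilon$, all such points in the support have $z_1\ge s$ and $z_1>1$, because $z_2\ge1$ there. Changing variables,
\begin{equation}\label{eq:tube}
\frac{J(u)-J(h_0)}{\mu\,\epsilon^{r+1}}=\iint G_\epsilon(y,\zeta)\,g(\Lambda y+\epsilon\zeta)\,d\zeta\,\alpha(dy).
\end{equation}
The integrand is $O(se^{-s})$ and vanishes unless $|\zeta|=O(s)$. So dominated convergence applies as $\epsilon\to0$.

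Consider any sequence $\epsilon\to0$ and any wait-free menus $h_\epsilon\ge h_0$. The corresponding functions $G_\epsilon+\psi(\zeta)$ are convex and homogeneous of degree $1$ in $(y,\zeta)$. On each compact subset of $W\times\R^r$ they are eventually between $\psi$ and $\max\{\psi,s\}$. So a subsequence converges on $W\times\R^r$ to a convex homogeneous function $G+\psi$, with $0\le G\le(s-\psi)_+$. Let $\Gamma(y)=\int G(y,\zeta)\,d\zeta$. Locally in $y$, this integral can be taken over a fixed ball, so $\Gamma$ is convex. It is homogeneous of degree $r+1$, and $0\le\Gamma\le Cs^{r+1}$. By (a) and (b), the right side of \eqref{eq:tube} converges along the subsequence to $\int_W\Gamma\,d\omega\le0$. Together with Claim \ref{clm:add}, this proves
$$\sup_{h\text{ wait-free}}J(h)\le J(h_0)+o(\epsilon^{r+1}).$$

Now let $u^*$ offer $X_0$ without waiting, and $x_1$ with waiting time $\epsilon p$. For this menu, $G_\epsilon=(s-p-\psi(\zeta))_+$. So the right side of \eqref{eq:tube} converges to
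$$\int(1-\psi(\zeta))_+\,d\zeta\cdot\int(s-p)_+^{r+1}\,d\omega,$$
which is positive by (c). Thus $u^*$ is as required when $\epsilon$ is small.
\end{proof}

\subsection{Choosing the subspace}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Since $f$ is not score-convex, one of three cases holds: $V''<0$ somewhere; $V'''>0$ somewhere; or neither happens and $b<\infty$. In each case we verify the conditions of Lemma \ref{lem:embed}. We choose $\beta$ last, and large. Then an integral against $e^{-\beta s}$ is governed by the smallest values of $s$ in its range.

\medskip\noindent
{\em Case 1: $V''(t)<0$ for some $t\in(a,b)$.}
Take $q=1$ and $r=2$, so that $y=ts$. Up to a positive constant, $\omega$ is $e^{-(\beta+2)(s-1)}\alpha$ restricted to $s>1$, and (a) holds. Choose $p>1$ and $\theta$ with $tp<b$ and $V'(tp)<\theta<V'(t)$. Inside $(a,b)$, the measure $\alpha$ has the continuous density $(\theta-V')f$. This density is negative at $s=1$ and positive at $s=p$. So for large $\beta$ we have $\int s^3\,d\omega<0$ and $\int(s-p)_+^3\,d\omega>0$. Every $\Gamma$ in (b) is a nonnegative multiple of $s^3$, so (b) and (c) hold.

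\medskip
In the other two cases we take $q=2$ and $r=6$. Write $y=(ts+\sigma,\,ts-\sigma)$. For parameters $0<\rho<t<L$ and $t'\le t$, let
$$\Lambda y=(2s,\ s,\ \rho s+\sigma,\ \rho s-\sigma,\ Ls+\sigma,\ Ls-\sigma).$$
Let $z_3,z_4$ be exponential with rate $1$. Let $z_5,z_6$ have density $f$ shifted to the right by $L-t'$. Then $W=\{|\sigma|<\rho s\}$. Condition (a) holds because $|\alpha|$ charges only lines of the form $ts\pm\sigma=\text{const}$, and no discontinuity or boundary of $g$ pulls back to such a line.

Let $\beta'=\beta+2+2\rho$. Up to a positive constant, $\omega=e^{-\beta'(s-1)}\,\omega_s(d\sigma)\,ds$ on $s>1$. Here $\omega_s$ does not depend on $\beta$, and it lives on $|\sigma|<\rho s$. It has density $(\theta-\eta_s)\pi_s$, where
\begin{align*}
\eta_s(\sigma)&=V'(ts+\sigma)+V'(ts-\sigma),\\
\pi_s(\sigma)&=f(ts+\sigma)\,f(ts-\sigma)\,f(t'+L(s-1)+\sigma)\,f(t'+L(s-1)-\sigma),
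\end{align*}
and it may also have atoms where $ts\pm\sigma\in\{a,b\}$.

Any $\Gamma$ in (b) has the form $s^7\phi(\sigma/s)$, with $\phi$ convex and nonnegative. Since $\omega$ is symmetric in $\sigma$, we may replace $\phi$ by its even part, which is nondecreasing in $|\sigma/s|$. So (b) follows from
\begin{equation}\label{eq:tail}
\int_1^\infty s^7e^{-\beta'(s-1)}\,\omega_s(\{|\sigma|>\xi s\})\,ds\le0\qquad\text{for all }\xi\in[0,\rho).
\end{equation}
Condition (c) holds for large $\beta$ if, for some $p>1$, the total mass of $\omega_s$ is positive and continuous near $s=p$.

\medskip\noindent
{\em Case 2: $V'''(t)>0$ for some $t\in(a,b)$.}
Let $t'=t$, and choose $\rho$ so that $[t-\rho,t+2\rho]\subset(a,b)$ and $V'''>0$ on this interval. Then $\eta_1$ is strictly increasing in $|\sigma|\le\rho$. Let $p=1+\rho/L$. As $L\to\infty$, we have $\eta_p\to\eta_1$ and $\pi_p\to\pi^*$ uniformly, where
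$$\frac{\pi^*(\sigma)}{\pi_1(\sigma)}=\exp\Big(-\int_0^\rho\big[V'(t+\lambda+\sigma)+V'(t+\lambda-\sigma)\big]\,d\lambda\Big).$$
This ratio is strictly decreasing in $|\sigma|$. So the mean of $\eta_1$ on $(-\rho,\rho)$ is strictly smaller with weight $\pi^*$ than with weight $\pi_1$. Choose $\theta$ strictly between the two means. Then fix $L$ so large that there are no atoms near level $p$ and $\omega_p$ has positive total mass. This gives (c) for large $\beta$.

The $\pi_1$-weighted mean of $\eta_1$ over $|\sigma|>\xi$ is at least its overall mean, which exceeds $\theta$. Also $\pi_1$ is bounded away from zero. By uniform continuity, there are $s_1>1$ and $C_1>0$ such that
$$\omega_s(\{|\sigma|>\xi s\})\le-C_1(\rho-\xi)\qquad\text{for all }s\in[1,s_1]\text{ and }\xi\in[0,\rho).$$
So these levels contribute at most $-C_2(\rho-\xi)/\beta'$ to \eqref{eq:tail}, for a constant $C_2>0$. The levels $s>s_1$ contribute $O((\rho-\xi)e^{-\beta(s_1-1)})$. To see this, note that $f$ is bounded and has finite total variation, and that when one of $y_1,y_2$ is fixed, the condition $\xi s<|\sigma|<\rho s$ confines the other to a set of length $O(s(\rho-\xi))$. Thus \eqref{eq:tail} holds for large $\beta$.

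\medskip\noindent
{\em Case 3: $V'$ is nondecreasing and concave on $(a,b)$, and $b<\infty$.}
Now $V'$ is bounded near $b$, and $f(b-)>0$. Fix $\theta$ larger than twice the supremum of $|V'|$ near $b$. For small $\kappa>0$, let
$$t=b-\kappa,\qquad t'=b-2\kappa,\qquad\rho=2\kappa,\qquad L=4b.$$
For $s\ge1$, the measure $\omega_s$ is supported on $|\sigma|\le\min\{b-ts,\ 2\kappa-L(s-1)\}$. There all arguments of $f$ lie in $[b-3\kappa,b]$. So the density of $\omega_s$ is positive, and its integral is $O(\kappa)$.

When $0<b-ts<2\kappa-L(s-1)$, the measure $\omega_s$ also has negative atoms at $\sigma=\pm(b-ts)$, of size bounded below independently of $\kappa$. Fix $\kappa$ so small that each atom is at least twice as large as the integral of the density. When $b-ts>2\kappa-L(s-1)$, there are no atoms. At $p=1+3\kappa/(2L)$ we have $b-tp>\kappa/2=2\kappa-L(p-1)$. So the total mass is positive and continuous near level $p$, which gives (c) for large $\beta$.

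Choose $s_1>1$ so that the atoms are present for all $s\in[1,s_1]$. At these levels, $\omega_s(\{|\sigma|>\xi s\})$ is zero if $\xi s\ge b-ts$, and is at most a negative constant otherwise. If $\xi s_1\ge b-ts_1$, then the levels above $s_1$ contribute nothing, and \eqref{eq:tail} holds. Otherwise the levels in $[1,s_1]$ contribute at most $-C_3/\beta'$ for a constant $C_3>0$, and the others contribute $O(e^{-\beta(s_1-1)})$. So \eqref{eq:tail} again holds for large $\beta$.

\medskip
In all three cases Lemma \ref{lem:embed} applies, and Theorem \ref{thm:converse} holds.
\end{proof}

\begin{remark}
If $f$ is uniform, then every density in the construction is log-concave, and in particular has a monotone hazard rate. For each hospital considered alone, a free lottery would therefore be optimal. The gain from waiting in this instance comes entirely from the interaction among hospitals.
\end{remark}

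\end{document}
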